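\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the critical mass theorem]{A short proof of the critical mass theorem for the Keller-Segel system with signal-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Wang proved that the Keller-Segel system with motility $e^{-\chi v}$ in a smooth bounded planar domain has critical mass $4\pi/\chi$. Solutions of smaller mass are global and bounded, and every larger mass that is not a multiple of $4\pi/\chi$ is carried by an unbounded solution. We give a short proof of this theorem. Boundedness is derived from the dissipation of the Lyapunov functional, with no duality estimate and no comparison argument. The property of steady states needed for blowup, which earlier proofs quote from the theory of mean field equations, is proved directly by Jensen's inequality and an integration by parts.
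\end{abstract}

\subjclass[2020]{35B44, 35B45, 35K59, 35Q92, 92C17}
\keywords{Signal-dependent motility, boundedness, blowup, critical mass}

\maketitle

\section{Introduction}

Cells that secrete a chemical and adjust their random motion to its concentration can be described, following Keller and Segel \cite{KS}, by
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot(\gamma(v)\nabla u-u\phi(v)\nabla v),\\
v_t=\Delta v+u-v.
\end{cases}
\end{equation}
Here $u$ is the density of cells and $v$ the concentration of the chemical. In the derivation of \cite{KS}, the motility $\gamma$ determines the sensitivity through $\phi=(\alpha-1)\gamma'$, where $\alpha$ measures the distance between the receptors of a cell.

The most studied version of \eqref{KS} is the minimal model, in which one instead takes constants $\gamma=1$ and $\phi=\chi>0$. In a planar domain $\Omega$ with Neumann conditions, its solutions are bounded when $\io u<4\pi/\chi$ \cite{NSY}, and can be unbounded for larger masses \cite{HW}. Both facts come from the Lyapunov functional
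\begin{equation}\label{F}
F(u,v)=\io u\ln u\,dx-\chi\io uv\,dx+\frac\chi2\io(|\nabla v|^2+v^2)\,dx.
\end{equation}

Cells with a single receptor correspond to $\alpha=0$. The first equation is then $u_t=\Delta(\gamma(v)u)$, which also appears in a model of stripe formation in bacterial colonies \cite{Fu}. Bounded solutions were obtained in \cite{TW} for motilities with positive upper and lower bounds, and in \cite{YK,AY} for certain algebraically decaying motilities. Exponential decay leads to the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(e^{-\chi v}u), & x\in\Omega,\ t>0,\\
v_t=\Delta v+u-v, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
for which \eqref{F} is again a Lyapunov functional. Our aim is a short proof of the following result of Jin and Wang \cite[Theorem 1.1]{JW}.

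\begin{theorem}\label{main}
Let $\chi>0$ and let $\Omega\subset\R^2$ be a smooth bounded domain.

(i) For all nonnegative $u_0,v_0\in W^{1,\infty}(\Omega)$ with $\io u_0\,dx<\frac{4\pi}{\chi}$, problem \eqref{P} has a unique classical solution $(u,v)\in[C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))]^2$, and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}\big)<\infty.
\]

(ii) If $M>\frac{4\pi}{\chi}$ is not an integer multiple of $\frac{4\pi}{\chi}$, there are nonnegative $u_0,v_0\in W^{1,\infty}(\Omega)$ with $\io u_0\,dx=M$ whose solution blows up in finite or infinite time. That is, $\|u(\cdot,t)\|_{L^\infty}$ is unbounded on the maximal interval of existence.
\end{theorem}

It was later shown that blowup can only occur in infinite time \cite{FJ,BLT}. For a related system with indirect signal production, Li and Li \cite{LL} recently treated the integer multiples in (ii) as well, using pointwise estimates for concentrating steady states. We do not pursue these refinements.

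The difficulty in (i) is that the diffusion degenerates where $v$ is large. Jin and Wang overcome it with a duality estimate for $u$ in $H^{-1}$, an elliptic estimate for $L\ln L$ data, and a time-integrated bound for $\|v\|_{L^\infty}$. The other proof known to us, by Fujie and Jiang \cite{FJ}, compares $v$ pointwise with $(1-\Delta)^{-1}u$. We need none of these steps. As noted in \cite{BLT}, the dissipation $E$ of $F$ controls the gradient of $(ue^{-\chi v})^{1/2}$. Our observation is that the Trudinger-Moser inequality, applied to this function and to $v$, gives at each time
\[
\io e^{-\chi v}u^2\,dx+\|u\|_{L^2}\le C(1+E).
\]
Since $E$ is integrable in time, this closes the $L^2$ estimate of \cite{JW} at once.

For (ii) we keep the plan of Horstmann and Wang \cite{HW}, also used in \cite{JW,FJ}: a solution that starts below the energy of every steady state cannot stay bounded. In \cite{JW,FJ} the lower bound for this energy is quoted from work on the mass quantization of steady states \cite{HW,SS,WW}. Here we prove what is needed. The energy of a steady state $u=\lambda e^{\chi v}$ is at least $M\ln\lambda$, so it suffices to exclude $\lambda\to0$, and this case requires no rescaling or classification of bubbles. The conclusion of Lemma \ref{steady} is known, and so are its tools. These are the use of Jensen's inequality by Brezis and Merle \cite{BM}, and the conformal reflection and symmetrization of Senba, Suzuki and Ohtsuka \cite{SS,SS2,OS}.

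Besides local existence and textbook linear theory, the proof relies only on the Trudinger-Moser inequality and on the smoothness of Riemann maps up to the boundary.

\section{Local solutions and basic inequalities}

Replacing $(u,v)$ by $(\chi u,\chi v)$, we assume from now on that $\chi=1$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, put $\|w\|_{H^1}^2=\|\nabla w\|_2^2+\|w\|_2^2$, and often omit $dx$. The positive constants $C$ may depend on $\Omega$ and on the data, but not on $t$.

Local solvability is a standard consequence of quasilinear parabolic theory \cite{Am}. The following form is stated in \cite[Theorem 3.1]{FJ}; see also \cite[Lemma 2.1]{JKW}.

\begin{lemma}\label{local}
For nonnegative $u_0,v_0\in W^{1,\infty}(\Omega)$, problem \eqref{P} has a unique maximal classical solution $(u,v)\in[C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))]^2$. It is nonnegative and satisfies $\io u(\cdot,t)=\io u_0=:M$. If $\|u(\cdot,t)\|_\infty$ is bounded on $(0,\Tm)$, then $\Tm=\infty$.
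\end{lemma}

Let $A=1-\Delta$ with the Neumann condition. Elliptic regularity gives
\begin{equation}\label{ell}
\|w\|_{W^{2,q}}\le C_q\|Aw\|_q\qquad(1<q<\infty).
\end{equation}
We have $v(t)=e^{-tA}v_0+\int_0^te^{-(t-s)A}u(s)\,ds$. The usual estimates for the Neumann heat semigroup (see e.g.\ \cite{HWi,W}) therefore give $v\in C^0([0,\Tm);H^1(\Omega))$ and
\begin{equation}\label{heat}
\|v(t)\|_{W^{1,4}}\le C\Big(1+\sup_{s<t}\|u(s)\|_2\Big),\qquad
\|v(t)\|_{W^{1,\infty}}\le C\Big(1+\sup_{s<t}\|u(s)\|_\infty\Big).
\end{equation}
If $M=0$, then $u\equiv0$ and (i) follows from \eqref{heat}. So we assume $M>0$, in which case $u>0$ on $\bar\Omega\times(0,\Tm)$ by the strong maximum principle.

We shall use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
\|w\|_4^2\le C\|w\|_{H^1}\|w\|_2,\qquad \|w\|_4^2\le C\|w\|_{H^1}^{3/2}\|w\|_1^{1/2},
\end{equation}
and the Trudinger-Moser inequality in the form of Chang and Yang \cite[Proposition 2.3]{CY}:
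\begin{equation}\label{CY}
\sup\Big\{\io e^{2\pi\psi^2}:\ \psi\in H^1(\Omega),\ \io\psi=0,\ \|\nabla\psi\|_2\le1\Big\}<\infty.
\end{equation}
Pairing \eqref{CY} with the entropy is a familiar device \cite{NSY,He}. It matters here that we keep the square in the exponent.

\begin{lemma}\label{TM}
For each $\beta\in(0,2\pi)$ there is $K>0$ such that, for all $w\in H^1(\Omega)$ and all nonnegative $f\in C^0(\bar\Omega)$,
\begin{equation}\label{TM1}
\beta\io fw^2\le\Big(\io f\ln f+K\Big)\|w\|_{H^1}^2
\qquad\text{and}\qquad
\io e^{4w}\le Ke^{4\|w\|_{H^1}^2/\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=\|w\|_{H^1}\psi$ with $\|\psi\|_{H^1}=1$. The mean $\bar\psi$ satisfies $|\bar\psi|\le|\Omega|^{-1/2}$, so $\beta\psi^2\le2\pi(\psi-\bar\psi)^2+C$. Hence \eqref{CY} gives $\io e^{\beta\psi^2}\le K$, with $K$ independent of $\psi$. Now integrate the two Young inequalities
\[
f\cdot\beta\psi^2\le f\ln f+e^{\beta\psi^2},\qquad
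e^{4w}\le e^{\beta\psi^2+4\|w\|_{H^1}^2/\beta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Both parts start from the energy identity. We set $p=ue^{-v}$, so that
\[
u_t=\Delta p,\qquad \partial_\nu p=0,\qquad 0\le p\le u,\qquad
F(u,v)=\io u\ln p+\frac12\|v\|_{H^1}^2.
\]

\begin{lemma}\label{energy}
Let $E=\|v_t\|_2^2+4\|\nabla\sqrt p\|_2^2$. Then, for $0<t<\Tm$,
\begin{equation}\label{en}
F(u(t),v(t))+\int_0^tE\,ds=F(u_0,v_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\io u_t=0$ and $Av=u-v_t$,
\[
\frac{d}{dt}F(u,v)=\io\Delta p\,\ln p-\io uv_t+\io v_tAv
=-\io\frac{|\nabla p|^2}{p}-\io v_t^2=-E.
\]
Moreover $F(u,v)$ is continuous at $t=0$, because $(u,v)$ is continuous with values in $C^0(\bar\Omega)\times H^1(\Omega)$.
\end{proof}

\subsection{Boundedness with subcritical mass}
In this subsection $M<4\pi$, and all estimates hold for $0<t<\Tm$.

\begin{lemma}\label{apriori}
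We have $\io u\ln u+\|v\|_{H^1}^2+\int_0^tE\,ds\le C$.
\end{lemma}

\begin{proof}
Fix $\beta\in(M/2,2\pi)$, so that $\theta:=\sqrt{M/(2\beta)}<1$. Put $H=\io u\ln u+K$, which is nonnegative by \eqref{TM1}. The Cauchy-Schwarz inequality and \eqref{TM1} give
\[
\io uv\le\Big(M\io uv^2\Big)^{1/2}\le\theta\sqrt{2H}\,\|v\|_{H^1}\le\theta\Big(H+\frac12\|v\|_{H^1}^2\Big).
\]
Thus $F(u,v)+K\ge(1-\theta)(H+\frac12\|v\|_{H^1}^2)$, and \eqref{en} yields the claim.
\end{proof}

The next lemma is the one that replaces the duality and comparison arguments.

\begin{lemma}\label{key}
We have $\io up+\|u\|_2\le C(1+E)$.
\end{lemma}

\begin{proof}
By \eqref{TM1}, Lemma \ref{apriori} and the embedding $H^1(\Omega)\subset L^8(\Omega)$,
\[
\io u\,(\sqrt p)^2\le C\|\sqrt p\|_{H^1}^2,\qquad
\|u\|_2\le\|e^v\|_4\|\sqrt p\|_8^2\le C\|\sqrt p\|_{H^1}^2.
\]
It remains to note that $\|\sqrt p\|_{H^1}^2\le M+E$.
\end{proof}

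\begin{lemma}\label{L2}
We have $\|u\|_2\le C$.
\end{lemma}

\begin{proof}
As in \cite{JW}, we test the first equation with $u$ and work with $z=ue^{-v/2}$. Since $u=ze^{v/2}$ and $p=ze^{-v/2}$,
\[
\nabla u\cdot\nabla p=\Big(\nabla z+\frac z2\nabla v\Big)\cdot\Big(\nabla z-\frac z2\nabla v\Big)=|\nabla z|^2-\frac14z^2|\nabla v|^2.
\]
Let $y=1+\|u\|_2^2$. Using \eqref{GN}, the bound $\|v\|_{H^1}\le C$, and then \eqref{ell} with $Av=u-v_t$, we find
\begin{align*}
y'+2\|\nabla z\|_2^2=\frac12\io z^2|\nabla v|^2
&\le\frac12\|z\|_4^2\|\nabla v\|_4^2
\le C\|z\|_{H^1}\|z\|_2\|v\|_{H^2}\\
&\le2\|z\|_{H^1}^2+C\|z\|_2^2\|u-v_t\|_2^2.
\end{align*}
Hence $y'\le C\|z\|_2^2\,y+C\|z\|_2^2\,E$. In the first term we use $\|z\|_2^2=\io up\le C(1+E)$, and in the second $\|z\|_2^2\le y$. This gives $(\ln y)'\le C(1+E)$. Lemma \ref{key} also gives $\ln y\le2\|u\|_2\le C(1+E)$, so
\[
(\ln y)'+\ln y\le C(1+E).
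\]
Therefore $\ln y(t)\le\ln y(0)+C+C\int_0^tE\,ds$, which is bounded by Lemma \ref{apriori}.
\end{proof}

What remains is the usual Moser-Alikakos iteration \cite{Al}.

\begin{lemma}\label{Linf}
We have $\|u\|_\infty+\|v\|_{W^{1,\infty}}\le C$, and $\Tm=\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{L2} and \eqref{heat}, $v$ is bounded in $W^{1,4}(\Omega)\subset L^\infty(\Omega)$. Thus $c\le e^{-v}\le1$ for some constant $c>0$. Let $q\ge4$ and $w=u^{q/2}$; the constants below do not depend on $q$. Testing $u_t=\nabla\cdot(e^{-v}(\nabla u-u\nabla v))$ with $qu^{q-1}$ and using Young's inequality, we get
\[
\frac{d}{dt}\|w\|_2^2+c\|\nabla w\|_2^2\le q^2\io w^2|\nabla v|^2\le Cq^2\|w\|_4^2.
\]
Add $(1+c)\|w\|_2^2\le C\|w\|_4^2$ and apply the second inequality in \eqref{GN}:
\[
\frac{d}{dt}\|w\|_2^2+\|w\|_2^2+c\|w\|_{H^1}^2\le Cq^2\|w\|_{H^1}^{3/2}\|w\|_1^{1/2}\le c\|w\|_{H^1}^2+Cq^8\|w\|_1^2.
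\]
In other words, $\frac{d}{dt}\|u\|_q^q+\|u\|_q^q\le Cq^8\|u\|_{q/2}^q$. So the numbers $S_q=\max\{\|u_0\|_\infty,\sup_t\|u(t)\|_q\}$ satisfy $S_q\le(Cq^8)^{1/q}S_{q/2}$. Since $S_2<\infty$ and the product of the factors $(Cq^8)^{1/q}$ over $q=4,8,16,\dots$ converges, $u$ is bounded. The other claims follow from \eqref{heat} and Lemma \ref{local}.
\end{proof}

\subsection{Blowup with supercritical mass}
The steady states of mass $M$ are the pairs $(\lambda e^v,v)$, where $\lambda>0$ and $v\in H^2(\Omega)$ solve
\begin{equation}\label{S}
-\Delta v+v=\lambda e^v\ \text{ in }\Omega,\qquad
\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad
\lambda\io e^v=M.
\end{equation}
By \eqref{ell}, such a $v$ belongs to $C^1(\bar\Omega)$.

\begin{lemma}\label{steady}
If $M>0$ is not an integer multiple of $4\pi$, there is $\lambda_*>0$ such that $\lambda\ge\lambda_*$ for every solution of \eqref{S}.
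\end{lemma}

\begin{proof}
Suppose that $(\lambda_k,v_k)$ solve \eqref{S} and $\lambda_k\to0$. Along a subsequence, $u_k=\lambda_ke^{v_k}$ converges weakly to a measure $\mu$ on $\bar\Omega$ of mass $M$. We show that $\mu$ is a finite sum of atoms of mass $4\pi$ or $8\pi$, which is a contradiction. Constants do not depend on $k$. We first note that $v_k$ is bounded in $L^4(\Omega)$. Indeed, by \eqref{ell} and $W^{2,4/3}(\Omega)\subset L^\infty(\Omega)$,
\[
\Big|\io v_k\psi\Big|=\Big|\io u_kA^{-1}\psi\Big|\le CM\|\psi\|_{4/3}\qquad\text{for all }\psi\in L^{4/3}(\Omega).
\]

\emph{Step 1: local form of the equation.} Fix $x_0\in\bar\Omega$, write $B_r=\{|x|<r\}$, and let $R\in(0,\frac12)$ be small. If $x_0\in\Omega$, put $\Phi(x)=x_0+x$, $a=1$ and $\sigma=1$.

If $x_0\in\partial\Omega$, take a smooth simply connected subdomain that coincides with $\Omega$ near $x_0$. Its Riemann map extends to a smooth diffeomorphism of the closures \cite[Theorems 3.5 and 3.6]{Po}. This provides a conformal diffeomorphism $\Phi$ of $\bar B_R\cap\{x_2\ge0\}$ onto a neighborhood of $x_0$ in $\bar\Omega$, which sends $0$ to $x_0$ and the diameter into $\partial\Omega$. Extend $\Phi$ and $a=|\Phi'|^2$ evenly in $x_2$, and put $\sigma=2$.

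In both cases $a$ is positive and Lipschitz on $\bar B_R$. Set $V_k=v_k\circ\Phi$ and $U_k=\lambda_kae^{V_k}$. Conformal invariance and the Neumann condition give, for $0<r\le R$,
\[
-\Delta V_k=U_k-aV_k\ \text{ weakly in }B_R,\qquad
m_k:=\int_{B_r}U_k=\sigma\int_{\Phi(B_r)}u_k\le2M.
\]
For a fixed $r$, to be chosen in Steps 2 and 3, let
\[
N_k(x)=\frac1{2\pi}\int_{B_r}\ln\frac1{|x-y|}\,U_k(y)\,dy.
\]
Both $V_k-N_k$ and $\Delta(V_k-N_k)=aV_k$ are bounded in $L^4(B_r)$. By interior elliptic estimates, $V_k-N_k$ is bounded in $W^{2,4}(B_{r/2})\subset W^{1,\infty}(B_{r/2})$. With $g_k=V_k-N_k+\ln a$ we thus have
\begin{equation}\label{rep}
U_k=\lambda_ke^{N_k+g_k}\ \text{ in }B_{r/2},\qquad \|g_k\|_{W^{1,\infty}(B_{r/2})}\le C.
\end{equation}

\emph{Step 2: $\mu$ has finite support.} Suppose $\mu(\{x_0\})<\pi$. Choose $r$ with $\mu(\Phi(\bar B_r))<\pi$, so that $m_k\le2\pi$ for large $k$. Since $|x-y|\le1$ for $x,y\in B_r$, Jensen's inequality gives
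\[
e^{N_k(x)}\le\exp\Big(\int_{B_r}\ln\frac1{|x-y|}\,\frac{U_k(y)}{m_k}\,dy\Big)\le\int_{B_r}\frac1{|x-y|}\,\frac{U_k(y)}{m_k}\,dy
\]
for $x\in B_r$. Hence $\int_{B_r}e^{N_k}\le C$, and $\int_{B_{r/2}}U_k\le C\lambda_k\to0$ by \eqref{rep}. So $\mu$ vanishes near $x_0$. It follows that each point of the support of $\mu$ has mass at least $\pi$, and there are only finitely many such points.

\emph{Step 3: the mass of an atom.} Let $x_0$ be in the support of $\mu$, and choose $r$ so that $\Phi(\bar B_r)$ contains no other point of the support. Then
\begin{equation}\label{conc}
m_k\to m:=\sigma\mu(\{x_0\})>0,\qquad \int_{B_r\setminus B_\rho}U_k\to0\quad\text{for each }\rho\in(0,r).
\end{equation}
Take $\xi\in C_c^\infty(B_{r/2};\R^2)$ with $\xi(x)=x$ near $0$. By \eqref{rep}, $\nabla U_k=U_k(\nabla N_k+\nabla g_k)$ in $B_{r/2}$. Multiply by $\xi$, integrate by parts, and symmetrize in $x$ and $y$:
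\begin{align*}
\int_{B_r}U_k\,(\nabla\cdot\xi+\xi\cdot\nabla g_k)
&=-\int_{B_r}U_k\,\xi\cdot\nabla N_k\\
&=\frac1{4\pi}\int_{B_r}\int_{B_r}\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,U_k(x)U_k(y)\,dx\,dy.
\end{align*}
On the left, $\nabla\cdot\xi=2$ near $0$ and $|\xi\cdot\nabla g_k|\le C|x|$. On the right, the kernel is bounded, and equals $1$ when $x$ and $y$ are near $0$. By \eqref{conc}, the identity becomes $2m=m^2/(4\pi)$ in the limit. Thus $m=8\pi$, and $\mu(\{x_0\})=8\pi/\sigma\in\{4\pi,8\pi\}$.
\end{proof}

For data of low energy we use Moser's truncated logarithm \cite{Mo}, centered on the boundary. Unlike the mean-zero profiles in \cite{JW}, it is nonnegative. Another construction of nonnegative data is given in \cite{FJ2}.

\begin{lemma}\label{data}
If $M>4\pi$, there are nonnegative $u_\varepsilon,v_\varepsilon\in W^{1,\infty}(\Omega)$ with $\io u_\varepsilon=M$ and $F(u_\varepsilon,v_\varepsilon)\to-\infty$ as $\varepsilon\to0$.
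\end{lemma}

\begin{proof}
Fix $x_0\in\partial\Omega$, let $d$ be the diameter of $\Omega$, and for $0<\varepsilon<d$ put
\[
v_\varepsilon(x)=4\ln\frac{d}{\max\{\varepsilon,|x-x_0|\}},\qquad
u_\varepsilon=\frac{Me^{v_\varepsilon}}{\io e^{v_\varepsilon}}.
\]
These functions are nonnegative and Lipschitz, and $\|v_\varepsilon\|_2$ is bounded independently of $\varepsilon$. Since $\partial\Omega$ is smooth, the set $\Omega\cap\{|x-x_0|=s\}$ has length $\pi s+O(s^2)$. Consequently, as $\varepsilon\to0$,
\[
\|\nabla v_\varepsilon\|_2^2=16\pi\ln\frac1\varepsilon+O(1),\qquad
\io e^{v_\varepsilon}\ge\frac{d^4}{\varepsilon^4}\,\big|\Omega\cap\{|x-x_0|<\varepsilon\}\big|\ge\frac1{C\varepsilon^2}.
\]
Therefore
\[
F(u_\varepsilon,v_\varepsilon)=M\ln\frac{M}{\io e^{v_\varepsilon}}+\frac12\|v_\varepsilon\|_{H^1}^2\le(8\pi-2M)\ln\frac1\varepsilon+O(1)\to-\infty.\qedhere
\]
\end{proof}

The last lemma produces a steady state from a bounded solution. The dissipation supplies all the compactness required.

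\begin{lemma}\label{limit}
If $\|u(t)\|_\infty$ is bounded on $(0,\Tm)$, then \eqref{S} has a solution $(\lambda,V)$ with $M\ln\lambda\le F(u_0,v_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} and \eqref{heat}, the solution is global and $v$ is bounded. Jensen's inequality for the probability measure $u\,dx/M$ gives
\begin{equation}\label{jensen}
F(u,v)\ge-\io u\ln\frac{e^v}{u}\ge M\ln\frac{M}{\io e^v}.
\end{equation}
So $F(u,v)$ is bounded below, and by \eqref{en} there are times $t_k\to\infty$ with $E(t_k)\to0$.

Now $Av(t_k)=u(t_k)-v_t(t_k)$ is bounded in $L^2(\Omega)$. Along a subsequence, $v(t_k)\to V$ weakly in $H^2(\Omega)$ and uniformly. Also $p$ is bounded and $\|\nabla\sqrt{p(t_k)}\|_2\to0$. By Poincar\'e's inequality, along a further subsequence $p(t_k)$ converges in $L^2(\Omega)$ to a constant $\lambda$. Thus $u(t_k)\to\lambda e^V$ and $v_t(t_k)\to0$ in $L^2(\Omega)$. It follows that $\lambda\io e^V=M$ and $AV=\lambda e^V$, so $(\lambda,V)$ solves \eqref{S}. Finally, \eqref{en} and \eqref{jensen} give
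\[
F(u_0,v_0)\ge M\ln\frac{M}{\io e^{v(t_k)}}\to M\ln\lambda.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
Part (i) follows from Lemmas \ref{local} and \ref{Linf}. For (ii), let $M>4\pi$ not be a multiple of $4\pi$, and take $\lambda_*$ from Lemma \ref{steady}. Lemma \ref{data} provides nonnegative $u_0,v_0\in W^{1,\infty}(\Omega)$ with $\io u_0=M$ and $F(u_0,v_0)<M\ln\lambda_*$. If the corresponding $u$ were bounded, Lemma \ref{limit} would give a solution of \eqref{S} with $\lambda<\lambda_*$, which is impossible.\qed

\end{document}
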